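\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nrm}[1]{\lVert #1\rVert_{\infty\to1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cube}[1]{#1^{\circ3}}
\newcommand{\ve}{\mathsf{v}}
\newcommand{\ed}{\mathsf{e}}

\begin{document}
\title{Weisfeiler-Leman Distances of Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
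B\"oker (2023) proved that two graphons have equal homomorphism densities from
all multigraphs of treewidth at most $k-1$ if and only if a Markov operator
intertwines two families of operators on $L^2(X^k)$. He left open the problem
of finding a distance that turns this exact statement into an approximate one.
We solve this problem both for multigraphs and for simple graphs. Our distances
measure how nearly a Markov operator can intertwine the two families, and they
satisfy counting and inverse counting lemmas with explicit bounds. For fixed
$k$, the densities of graphs with $\exp(O(\varepsilon^{-2}))$ edges suffice to
certify distance at most $\varepsilon$, and we show that
$\exp(\varepsilon^{-\Omega(1)})$ edges are necessary. These bounds are new
already for trees. We also strengthen the exact theorem: from treewidth two
onwards, parallel edges carry no additional information, so the two notions of
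Weisfeiler-Leman indistinguishability introduced by B\"oker coincide.
\end{abstract}

\section{Introduction}

The \emph{Weisfeiler-Leman algorithm} is a hierarchy of polynomial-time tests
for graph isomorphism. Its $k$-dimensional version, $k$-WL, fails to distinguish
two graphs exactly when they receive the same number of homomorphisms from every
graph of treewidth at most $k$ \cite{Dvorak,DGR}. Greb\'ik and Rocha \cite{GR}
carried the case of trees over to graphons, and B\"oker \cite{WL} did so for
every treewidth. These theorems describe when homomorphism densities are
\emph{equal}. In this paper, we describe when they are \emph{close}.

\subsection{Indistinguishability of Graphons}

Throughout, $X$ is a standard Borel space with a Borel probability measure $\mu$,
and $k\ge2$ is an integer. By a \emph{kernel} we mean a bounded symmetric
measurable function $W\colon X\times X\to\mathbb{R}$, and a \emph{graphon} is a
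kernel with values in $[0,1]$. Multigraphs have no loops, and their treewidth is
that of the underlying simple graph. A multigraph $F$ with $\ve(F)$ vertices and
$\ed(F)$ edges has the \emph{homomorphism density}
\[
  t(F,W)\coloneqq\int_{X^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\,d\mu^{\otimes V(F)}(x).
\]
A kernel $W$ defines the operator
$(T_Wf)(x)\coloneqq\int W(x,y)f(y)\,d\mu(y)$ on $L^2(X)$. On $L^2(X^k)$, we have
the \emph{adjacency operators} and the \emph{neighbor operators}
\[
  (A^W_{ij}f)(x)\coloneqq W(x_i,x_j)f(x),\qquad
  (N_jf)(x)\coloneqq\int_X f(x[y/j])\,d\mu(y),
\]
where $i\ne j\in[k]$ and $x[y/j]$ is $x$ with its $j$th entry replaced by $y$.
An operator $S$ is a \emph{Markov operator} if it preserves non-negativity and
$S\one=S^*\one=\one$. Finally, $\nu^k_W$ denotes the distribution of the colors
that oblivious $k$-WL assigns to the $k$-tuples of $W$. We refer to \cite{WL}
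for its definition, which our proofs do not need.

\begin{theorem}[\cite{WL}]\label{th:old}
For graphons $U$ and $W$, the following are equivalent:
\begin{enumerate}
\item $t(F,U)=t(F,W)$ for every multigraph $F$ of treewidth at most $k-1$.
\item $\nu^k_U=\nu^k_W$.
\item Some Markov operator $S$ on $L^2(X^k)$ satisfies $N_jS=SN_j$ and
      $A^U_{ij}S=SA^W_{ij}$ for all $i\ne j$.
\end{enumerate}
\end{theorem}

The theorem in \cite{WL} has two further equivalent conditions, phrased in terms
of invariant sub-$\sigma$-algebras. Graphons satisfying these conditions are
called \emph{$(k-1)$-WL indistinguishable}. If (1) is only required for simple
graphs, they are called \emph{simply $(k-1)$-WL indistinguishable}. B\"oker
separates the two notions for $k=2$ and develops a second, more involved theory
for the simple one.

\subsection{The Cut Distance and the Tree Distance}

Without a bound on the treewidth, closeness of simple graph densities is captured
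by the \emph{cut distance} $\delta_\square$. The counting lemma states that
$\abs{t(F,U)-t(F,W)}\le\ed(F)\,\delta_\square(U,W)$. The inverse counting lemma
states that $\delta_\square(U,W)\le50/\sqrt{\log n}$ if the densities of all
simple graphs on $n$ vertices differ by at most $2^{-n^2}$ \cite{BCLSV,Lovasz}.

For trees, the corresponding notion is the \emph{tree distance} of \cite{Tree}.
Up to a factor of at most four, it equals
\[
  \delta_2(U,W)\coloneqq\inf_S\nrm{T_US-ST_W},\qquad\text{where}\quad
  \nrm{T}\coloneqq\sup_{\abs f,\abs g\le1}\abs{\ip f{Tg}}
\]
and $S$ ranges over the Markov operators on $L^2(X)$. Its counting and inverse
counting lemmas are proved in \cite{Tree} by compactness and come without bounds.
Further equivalent metrics for trees are given in \cite{Fine}.

It is posed as an open problem in \cite[Section 1.5]{WL} to define such a
distance for higher treewidth. Two obstacles are named there. The topology of
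multigraph densities is not compact, and the operators used for simple graphs
are not closed under taking adjoints. Herbst and Jegelka \cite{HJ} later extended
the $k$-WL test to graphons with signals and studied its discontinuity in the cut
distance. We are not aware of an earlier solution to the problem.

\subsection{Weisfeiler-Leman Distances}

For multigraphs, we measure the error in the third condition of
Theorem~\ref{th:old}. For simple graphs, we first replace a graphon $W$ by its
\emph{cube}, the graphon
\[
  \cube W(x,y)\coloneqq\int_{X^2}W(x,a)W(a,b)W(b,y)\,d\mu(a)\,d\mu(b).
\]

\begin{definition}
The \emph{defect} of a Markov operator $S$ on $L^2(X^k)$ for graphons $U,W$ is
the largest of the numbers $\nrm{N_jS-SN_j}$ and $\nrm{A^U_{ij}S-SA^W_{ij}}$ for
$i\ne j\in[k]$. The \emph{Weisfeiler-Leman distance} $\rho_k(U,W)$ is the infimum
of the defect over all $S$. The \emph{simple Weisfeiler-Leman distance} is
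$\delta_k(U,W)\coloneqq\rho_k(\cube U,\cube W)$ for $k\ge3$, and it is the tree
distance $\delta_2$ for $k=2$.
\end{definition}

We now state our two main theorems. In both of them, $U$ and $W$ are arbitrary
graphons, $r\ge1$ is an integer, and $s\coloneqq2rk^{r+1}$.

\begin{theorem}\label{th:multi}
Let $k\ge2$. Then $\rho_k$ is a pseudometric, and the infimum defining it is
attained. Moreover:
\begin{enumerate}
\item Every multigraph $F$ of treewidth at most $k-1$ satisfies
\[\abs{t(F,U)-t(F,W)}\le2\,(\ve(F)+\ed(F))\sqrt{\rho_k(U,W)}.\]
\item If $\abs{t(F,U)-t(F,W)}\le3^{-s}$ for every multigraph $F$ of treewidth at
most $k-1$ with at most $s$ edges, then $\rho_k(U,W)\le3/\sqrt r$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:simple}
Let $k\ge2$. Then $\delta_k$ is a pseudometric with
$\delta_k\le12\,\delta_\square$. Moreover:
\begin{enumerate}
\item Every simple graph $F$ of treewidth at most $k-1$ with $\ell\ge1$ edges
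satisfies
\[\abs{t(F,U)-t(F,W)}\le18\,\ell\cdot\delta_k(U,W)^{1/8^{\ell+1}}.\]
\item If $\abs{t(F,U)-t(F,W)}\le3^{-s}$ for every simple graph $F$ of treewidth
at most $k-1$ with at most $s$ edges, then $\delta_k(U,W)\le3/\sqrt r$.
\end{enumerate}
\end{theorem}

The case $\rho_k=0$ of Theorem~\ref{th:multi} is the equivalence of (1) and (3)
in Theorem~\ref{th:old}, of which we thus obtain a new proof. Up to isolated
vertices, there are only finitely many multigraphs with at most $s$ edges. Hence,
the following answer to the open problem is immediate.

\begin{corollary}
We have $\rho_k(W_n,W)\to0$ if and only if $t(F,W_n)\to t(F,W)$ for every
multigraph $F$ of treewidth at most $k-1$. The same holds for $\delta_k$ and
simple graphs.
\end{corollary}

For $k\ge3$, the two topologies differ: the random graphs $G(n,1/2)$ converge to
the constant graphon $1/2$ in $\delta_k$, but the double edge shows that they do
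not in $\rho_k$. Nevertheless, the two distances vanish on the same pairs.

\begin{theorem}\label{th:collapse}
Let $k\ge3$ and $g\ge3$. The conditions of Theorem~\ref{th:old} are equivalent to
each of the following:
\begin{enumerate}\setcounter{enumi}{3}
\item $t(F,U)=t(F,W)$ for every simple graph $F$ of treewidth at most $k-1$ and
girth at least $g$.
\item $\delta_k(U,W)=0$.
\end{enumerate}
\end{theorem}

In particular, the separation of the simple notion from the multigraph notion in
\cite{WL} occurs for treewidth one only. Our last result shows that the
exponential size $s$ in Theorems~\ref{th:multi} and~\ref{th:simple} cannot be
avoided, even if the densities are assumed to be exactly equal.

\begin{theorem}\label{th:lower}
For every $k\ge2$, there is a $c_k>0$ with the following property. For every
$n\ge2$, there are graphons $U,W$ on $[0,1]$ with
\[
  \rho_k(U,W)\ge c_kn^{-21}\qquad\text{and}\qquad\delta_k(U,W)\ge c_kn^{-840}
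\]
such that $t(F,U)=t(F,W)$ for every multigraph $F$ of treewidth at most $k-1$
with fewer than $2^{n-1}$ vertices.
\end{theorem}

For fixed $k$, the size of the graphs needed to certify distance at most
$\varepsilon$ is therefore $\exp(\varepsilon^{-\Theta(1)})$ for both distances.

\subsection{Overview and Further Remarks}

Section~\ref{sec:prelim} relates Markov operators to couplings.
Section~\ref{sec:multi} proves Theorem~\ref{th:multi}. To construct a good
operator without compactness, we sample a random subgraph of a fixed graph of
bounded treewidth from $U$. We then draw a tuple of $W$ from its conditional
distribution given that the same subgraph was sampled from $W$. The failure of
this operator to commute with $N_j$ is bounded by an energy increment, and it
becomes small after averaging over the depth of the fixed graph. Comparing
samples by inclusion-exclusion is as in \cite{BCLSV}. Energy increments are
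familiar from weak regularity \cite{FK} and correlation rounding \cite{RT}, and
the averaging resembles the construction of quasicentral approximate units
\cite{Arveson}.

Section~\ref{sec:simple} proves Theorems~\ref{th:simple} and~\ref{th:collapse} by
extracting cube roots in a stable way. The idea of recovering an edge from its
subdivisions by a spectral argument is not ours: without a bound on the
treewidth, it is used in \cite{BCL} and \cite[Section 4.3]{LS}. What we add is
that three variables suffice and that the recovery tolerates errors.

Section~\ref{sec:lower} proves Theorem~\ref{th:lower} by combining the twisting
idea of Cai, F\"urer, and Immerman \cite{CFI} with Shamir's secret sharing
\cite{Shamir}. Lichter and Vinall-Smeeth \cite{LV} recently showed that, for
$k\ge3$, distinguishing two $n$-vertex graphs can require treewidth-$k$ graphs of
order $2^{\Omega(n^{k/2})}$. Their bound is much stronger in terms of the number
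of vertices, but it concerns exact distinguishability. We need the two graphons
to be polynomially far apart as well.

We have not optimized the exponents. We do not know whether the exponent in
Theorem~\ref{th:simple}\,(1) can be made independent of $F$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov Operators and Couplings}

We use the following standard facts, cf.\ \cite[Chapter 13]{EFHN}. Markov
operators are contractions on $L^1$, $L^2$, and $L^\infty$. They are closed under
composition, adjoints, and convex combinations, and they form a compact set in
the weak operator topology. On a standard Borel space, they correspond to
\emph{couplings}, i.e., to random pairs $(x,y)$ whose two components both have
the underlying distribution, via
\[
  \ip f{Sg}=\E[f(x)g(y)].
\]
For a Markov operator $S$ with coupling $(x,y)$, we define
$d(f,g)\coloneqq\E[(f(x)-g(y))^2]^{1/2}$. This is a seminorm of the pair $(f,g)$,
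and
\begin{equation}\label{eq:d}
  d(f,g)^2=\norm f_2^2+\norm g_2^2-2\ip f{Sg}=\ip f{f-Sg}+\ip g{g-S^*f}.
\end{equation}
Jensen's inequality shows that $\norm{f-Sg}_2$, $\norm{g-S^*f}_2$, and
$\abs{\int f-\int g}$ are at most $d(f,g)$. For functions bounded by $1$ in
absolute value, we have
\begin{equation}\label{eq:product}
  d(ff',gg')\le d(f,g)+d(f',g').
\end{equation}

Let $K,L$ be kernels. We write $K_{ij}$ for the function $x\mapsto K(x_i,x_j)$ on
$X^k$. If $S$ acts on $L^2(X^k)$, we let
$d(K,L)\coloneqq\max_{i\ne j}d(K_{ij},L_{ij})$ and note that
\begin{equation}\label{eq:adj}
  \ip f{(A^K_{ij}S-SA^L_{ij})g}=\E\bigl[f(x)\,(K(x_i,x_j)-L(y_i,y_j))\,g(y)\bigr].
\end{equation}
If $S$ acts on $L^2(X)$ and $(x',y')$ is an independent copy of $(x,y)$, then
\begin{equation}\label{eq:tree}
  \ip f{(T_KS-ST_L)g}=\E\bigl[f(x)\,(K(x,x')-L(y,y'))\,g(y')\bigr].
\end{equation}

\subsection{Defects}

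For a graphon $W$, the operators $N_j$, $A^W_{ij}$, and $T_W$ are self-adjoint
contractions on $L^1$, $L^2$, and $L^\infty$. The norm $\nrm\cdot$ is invariant
under adjoints and does not increase under composition with such contractions or
with Markov operators. By telescoping, such contractions satisfy
\begin{equation}\label{eq:telescope}
  \nrm{T_1\cdots T_mS-ST_1'\cdots T_m'}\le\sum_{i=1}^m\nrm{T_iS-ST_i'}.
\end{equation}

\begin{lemma}\label{le:metric}
The functions $\rho_k$ and $\delta_k$ are pseudometrics bounded by $1$, and the
infima defining them are attained. The infimum defining $\rho_k$ is attained by
an operator that commutes with all permutations of the $k$ coordinates.
\end{lemma}
\begin{proof}
It suffices to consider $\rho_k$ and $\delta_2$. The identity operator shows that
a graphon has distance zero from itself, and passing to $S^*$ gives symmetry. The
triangle inequality follows from
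\[
  TSS'-SS'T''=(TS-ST')S'+S(T'S'-S'T'').
\]
The operator $f\mapsto(\int f)\one$ commutes with every $N_j$, so \eqref{eq:adj}
and \eqref{eq:tree} give the bound $1$. The quantity being minimized is a
supremum of functions of $S$ that are continuous in the weak operator topology,
so it has a minimum. Conjugation by a permutation of the coordinates permutes the
neighbor operators and the adjacency operators, and hence preserves the defect.
As the defect is convex in $S$, we may average over all these conjugates.
\end{proof}

\section{The Weisfeiler-Leman Distance}\label{sec:multi}

\subsection{Counting}

We first show that a neighbor operator increases $d$ by at most an additive
error. This prevents the exponent from deteriorating along a tree decomposition.

\begin{lemma}\label{le:neighbor}
Let $N=N_j$ and $\nrm{NS-SN}\le\eta$. If $\abs f,\abs g\le1$, then
$d(Nf,Ng)\le d(f,g)+2\sqrt\eta$.
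\end{lemma}
\begin{proof}
Since $N$ is an orthogonal projection, \eqref{eq:d} yields
\[
  d(f,g)^2=d(Nf,Ng)^2+d(f-Nf,g-Ng)^2-2\ip{Nf}{S(g-Ng)}-2\ip{f-Nf}{SNg}.
\]
The two inner products equal $\ip{Nf}{(NS-SN)g}$ and $\ip f{(SN-NS)Ng}$, so each
is at most $\eta$ in absolute value. Hence $d(Nf,Ng)^2\le d(f,g)^2+4\eta$.
\end{proof}

For later use, we allow a different kernel on every edge. We write $t(F,(K_e))$
for the integral defining the homomorphism density with $K_e$ on the edge $e$.

\begin{lemma}\label{le:count}
Let $S$ be a Markov operator on $L^2(X^k)$ with $\nrm{N_jS-SN_j}\le\eta$ for
every $j$. Let $F$ be a multigraph of treewidth at most $k-1$, and let $K_e,L_e$
for $e\in E(F)$ be kernels with values in $[-1,1]$. Then
\[
  \abs{t(F,(K_e))-t(F,(L_e))}\le\sum_{e\in E(F)}d(K_e,L_e)+2\,\ve(F)\sqrt\eta.
\]
\end{lemma}
\begin{proof}
Choose a chordal graph on $V(F)$ that contains all edges of $F$ and has no clique
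with more than $k$ vertices. It has a proper coloring $c\colon V(F)\to[k]$ and a
perfect elimination ordering. A function of variables indexed by a clique is
regarded as a function on $X^k$ by placing $x_v$ in position $c(v)$.

We maintain a list of pairs of such functions, all bounded by $1$, where each
pair is attached to a clique. Initially, it consists of the pairs $(K_e,L_e)$.
To eliminate a vertex $v$, multiply all pairs whose clique contains $v$ and apply
$N_{c(v)}$ to both products. This is possible because $v$ and its remaining
neighbors form a clique. By \eqref{eq:product} and Lemma~\ref{le:neighbor}, the
sum of $d$ over the list grows by at most $2\sqrt\eta$. At the end, the list
consists of pairs of constants whose products are $t(F,(K_e))$ and $t(F,(L_e))$.
Another application of \eqref{eq:product} finishes the proof.
\end{proof}

\subsection{Sampling Operators}

Let $H$ be a multigraph with a tuple of distinct \emph{roots}. To draw a
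\emph{$U$-sample} of $H$, assign independent points with distribution $\mu$ to
the vertices. Then keep every edge independently, with probability the value of
$U$ at its two endpoints. The sample is the pair $(x,\chi)$, where $x$ is the
tuple of points at the roots and $\chi\subseteq E(H)$ is the set of kept edges.
For a bounded function $f$, let
\[
  f^U(\chi)\coloneqq\E[f(x)\mid\chi]\qquad\text{and}\qquad
  \En^U_H(f)\coloneqq\E[f^U(\chi)^2].
\]
Here and below, conditional expectations are set to $0$ on values of probability
zero. We denote $W$-samples by $(y,\chi')$ and define $g^W$ and $\En^W_H$ in the
same way.

\begin{lemma}\label{le:sample}
Assume that $\abs{t(F,U)-t(F,W)}\le\vartheta$ for every sub-multigraph $F$ of
$H$, and let $\tau\ge3^{\ed(H)}\vartheta/2$. A $U$-sample and a $W$-sample of $H$
can be coupled such that $\Pr[\chi\ne\chi']\le\tau$ and the Markov operator $S_H$
of the coupling $(x,y)$ satisfies
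\[
  \ip f{S_Hg}=\E[f^U(\chi)\,g^W(\chi')].
\]
\end{lemma}
\begin{proof}
For $E'\subseteq E(H)$, inclusion-exclusion gives
\[
  \Pr[\chi=E']=\sum_{E'\subseteq E''\subseteq E(H)}
  (-1)^{\abs{E''\setminus E'}}\,t\bigl((V(H),E''),U\bigr).
\]
There are $3^{\ed(H)}$ pairs $(E',E'')$, so the total variation distance of
$\chi$ and $\chi'$ is at most $\tau$. Take a maximal coupling of $\chi$ and
$\chi'$. Given both, draw $x$ from its conditional distribution given $\chi$ and,
independently, $y$ from its conditional distribution given $\chi'$.
\end{proof}

Fix $r\ge1$. We define multigraphs $H_n$ with $k$ roots, starting from the
edgeless graph $H_0$ on $k$ vertices. To obtain $H_n$, take $k$ roots and join
any two of them by $r$ parallel edges. Then, for every $j\in[k]$, attach a copy
of $H_{n-1}$ by identifying its $i$th root with the $i$th root of $H_n$ for all
$i\ne j$. We call this copy the \emph{$j$th branch}; its $j$th root is a new
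vertex. The tuples of roots of all copies that occur in this recursion are the
bags of a tree decomposition of width $k-1$. For $n\le r$, we have
\begin{equation}\label{eq:size}
  \ed(H_n)=r\tbinom k2(1+k+\dots+k^{n-1})\le rk^{r+1}/2=s/4.
\end{equation}

\begin{lemma}\label{le:inverse}
Assume that Lemma~\ref{le:sample} applies to $H_1,\dots,H_r$ with the same
$\tau$. Then the operator $\frac1r\sum_{n=1}^rS_{H_n}$ has defect at most
$2/\sqrt r+6\tau$ for $U,W$.
\end{lemma}
\begin{proof}
Let $1\le n\le r$, and consider the coupled samples of $H_n$. Let $p(\chi)$ be
the fraction of kept edges among the $r$ edges placed between the roots $i$ and
$j$ in the last step. A variance computation gives
$\E\abs{U(x_i,x_j)-p(\chi)}\le1/(2\sqrt r)$, and likewise for $W$. Hence
$\E\abs{U(x_i,x_j)-W(y_i,y_j)}\le1/\sqrt r+\tau$. By \eqref{eq:adj}, this settles
the adjacency operators.

Now let $N=N_j$ and $\abs f,\abs g\le1$. Let $\xi$ and $\xi'$ be the restrictions
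of $\chi$ and $\chi'$ to the $j$th branch. This branch avoids the $j$th root of
$H_n$, so $x_j$ is independent of the pair $((x_i)_{i\ne j},\xi)$, and similarly
for $y_j$. We can therefore define functions $\alpha,\beta$ bounded by $1$ via
\[
  \alpha(\xi)\coloneqq\E[f(x)\mid\xi]=\E[(Nf)(x)\mid\xi],\qquad
  \beta(\xi')\coloneqq\E[g(y)\mid\xi']=\E[(Ng)(y)\mid\xi'].
\]
The points $\tilde x$ at the roots of the branch form a $U$-sample of $H_{n-1}$
together with $\xi$. Since $(Nf)(x)=(Nf)(\tilde x)$, it follows that
$\E[\alpha(\xi)^2]=\En^U_{H_{n-1}}(Nf)$. As $\xi$ is a function of $\chi$, we get
\[
  a_n^2\coloneqq\E\bigl[((Nf)^U(\chi)-\alpha(\xi))^2\bigr]
  =\En^U_{H_n}(Nf)-\En^U_{H_{n-1}}(Nf).
\]
Define $b_n\ge0$ in the same way from $Ng$ and $W$. Both sums telescope, so
$\sum_na_n^2\le1$ and $\sum_nb_n^2\le1$.

In $\ip{Nf}{S_{H_n}g}=\E[(Nf)^U(\chi)g^W(\chi')]$, replace $(Nf)^U(\chi)$ first
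by $\alpha(\xi)$ and then by $\alpha(\xi')$. This changes the value by at most
$a_n+2\tau$, and the result is
\[
  \E[\alpha(\xi')g^W(\chi')]=\E[\alpha(\xi')g(y)]=\E[\alpha(\xi')\beta(\xi')].
\]
Symmetrically, $\ip f{S_{H_n}Ng}$ is within $b_n+2\tau$ of
$\E[\alpha(\xi)\beta(\xi)]$. These two expectations differ by at most $2\tau$, so
\[
  \abs{\ip f{(NS_{H_n}-S_{H_n}N)g}}\le a_n+b_n+6\tau.
\]
By the Cauchy-Schwarz inequality, the average of $a_n+b_n$ over $n$ is at most
$2/\sqrt r$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:multi}}

\begin{proof}
The first assertions are contained in Lemma~\ref{le:metric}.

(1): Let $S$ have defect $\eta\coloneqq\rho_k(U,W)$. By \eqref{eq:adj},
\[
  d(U_{ij},W_{ij})^2=\ip{U_{ij}}{(A^U_{ij}S-SA^W_{ij})\one}
  -\ip\one{(A^U_{ij}S-SA^W_{ij})W_{ij}}\le2\eta.
\]
Now apply Lemma~\ref{le:count}.

(2): By \eqref{eq:size}, Lemma~\ref{le:sample} applies to $H_1,\dots,H_r$ with
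$\tau=3^{-3s/4}/2$. Since $s\ge8r$, we have $6\tau\le3^{1-6r}\le1/\sqrt r$, and
Lemma~\ref{le:inverse} gives the claim.
\end{proof}

\section{The Simple Weisfeiler-Leman Distance}\label{sec:simple}

\subsection{Cube Roots}

We approximate a graphon by polynomials in its cube. Write
$(1-z)^{-1/3}=\sum_{n\ge0}c_nz^n$, where $1=c_0>c_1>\dots>0$. For a graphon $U$,
let $U_n$ be the kernel whose operator is $T_U^3(I-T_U^6)^n$. For $m\ge1$, let
\[
  U^{[m]}\coloneqq\sum_{n<m}c_nU_n.
\]

\begin{lemma}\label{le:root}
We have $\abs{U_n}\le1$ and $\abs{U^{[m]}}\le m$. The operator norm of
$T_U-T_{U^{[m]}}$ on $L^2(X)$ is at most $m^{-1/6}$, and $U^{[m]}\to U$ in
$L^2(X^2)$.
\end{lemma}
\begin{proof}
The spectrum of $T_U$ lies in $[-1,1]$, and
$U_n(x,y)=\ip{U(x,\cdot)}{T_U(I-T_U^6)^nU(y,\cdot)}$. This gives the first two
bounds. For $\lambda\in[-1,1]$, we have
$\lambda=\sum_{n\ge0}c_n\lambda^3(1-\lambda^6)^n$. Since $c_{n+m}\le c_n$,
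\[
  \Bigl\lvert\lambda-\sum_{n<m}c_n\lambda^3(1-\lambda^6)^n\Bigr\rvert
  \le\abs\lambda(1-\lambda^6)^m\le m^{-1/6}.
\]
This bounds the operator norm. The eigenvalues of $T_U$ are square summable, so
dominated convergence gives convergence in the Hilbert-Schmidt norm.
\end{proof}

The coefficients of these polynomials are exponentially large in $m$. Still, the
next lemma loses only a polynomial factor. This is where we need a third
coordinate.

\begin{lemma}\label{le:transport}
Let $k\ge3$, and let $S$ have defect at most $\eta$ for $\cube U,\cube W$. Then
$d(U^{[m]},W^{[m]})\le3m^{3/2}\eta^{1/4}$ for every $m\ge1$.
\end{lemma}
\begin{proof}
Let $P\coloneqq\cube U$ and $Q\coloneqq\cube W$. Fix distinct $i,j,l\in[k]$, let
\[
  B^P\coloneqq N_lA^P_{jl}N_jA^P_{jl}N_l,
\]
and define $B^Q$ likewise. Then $B^P=C^*C$ for the contraction
$C=N_jA^P_{jl}N_l$, so $I-B^P$ is a contraction on $L^2(X^k)$. On a function of
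$(x_i,x_j)$, the operator $B^P$ applies $T_P^2=T_U^6$ in the variable $x_j$.
Hence, the functions $f_n\coloneqq(U_n)_{ij}$ and $g_n\coloneqq(W_n)_{ij}$
satisfy $f_{n+1}=(I-B^P)f_n$ and $g_{n+1}=(I-B^Q)g_n$, and therefore
\[
  f_{n+1}-Sg_{n+1}=(I-B^P)(f_n-Sg_n)-(B^PS-SB^Q)g_n.
\]
By \eqref{eq:telescope} and $\abs{g_n}\le1$, the last term has $L^1$-norm at most
$5\eta$. It is bounded by $2$, so its $L^2$-norm is at most $\sqrt{10\eta}$. The
same bound holds for $f_0-Sg_0=(A^P_{ij}S-SA^Q_{ij})\one$. Thus
$\norm{f_n-Sg_n}_2\le(n+1)\sqrt{10\eta}$. By symmetry, this also bounds
$\norm{g_n-S^*f_n}_2$. For $n<m$, Equation~\eqref{eq:d} now gives
$d(f_n,g_n)^2\le2m\sqrt{10\eta}\le9m\sqrt\eta$. Summing over $n<m$ proves the
lemma.
\end{proof}

\subsection{Trees}

The tree distance needs a separate but similar treatment.

\begin{lemma}\label{le:trees}
Statements (1) and (2) of Theorem~\ref{th:simple} hold for $k=2$.
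\end{lemma}
\begin{proof}
(1): Let $S$ attain $\eta\coloneqq\delta_2(U,W)\le1$, and let
$\abs f,\abs g\le1$. We have $T_Uf-ST_Wg=T_U(f-Sg)+(T_US-ST_W)g$, and similarly
with $S^*$. Hence, \eqref{eq:d} yields
\begin{equation}\label{eq:treestep}
  d(T_Uf,T_Wg)^2\le2d(f,g)+2\eta.
\end{equation}
For a rooted tree with $\ell$ edges, let $f$ and $g$ be its densities in $U$ and
$W$ as functions of the point at the root. We claim that
$d(f,g)\le4\ell\eta^{1/2^\ell}$, which is trivial for $\ell=0$. By induction and
\eqref{eq:treestep}, a child of the root whose subtree has $\ell'$ edges
contributes a pair of factors with
\[
  d\le(8\ell'+2)^{1/2}\eta^{1/2^{\ell'+1}}\le4(\ell'+1)\eta^{1/2^\ell}.
\]
So the claim follows from \eqref{eq:product}. Integrating and multiplying over
components, we obtain $\abs{t(F,U)-t(F,W)}\le4\ell\eta^{1/2^\ell}$ for every
forest $F$ with $\ell$ edges.

(2): Let $R_0$ be a single root. Obtain $R_{n+1}$ from two copies of $R_n$ by
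joining their roots with an edge and keeping the first root. For $n\le r$, we
have $\ed(R_n)<2^r\le s/4$, so Lemma~\ref{le:sample} applies with
$\tau=3^{-3s/4}/2$.

Fix $n<r$ and $\abs f,\abs g\le1$, and let $f^U,g^W$ refer to $R_n$. Write the
kept edges of a sample of $R_{n+1}$ as $(\chi_1,b,\chi_2)$, where $b\in\{0,1\}$
records the new edge, and let $\Phi\coloneqq f^U(\chi_1)\,b\,g^W(\chi_2)$.
Subscripts on $\E$ indicate the graphon from which we sample. The function
$S_{R_n}g=\E[g^W(\chi')\mid x]$ is within $2\tau$ of $\E[g^W(\chi)\mid x]$ in
$L^1$. Hence $\ip f{T_US_{R_n}g}$ is within $2\tau$ of
\[
  \E_U[f(x)\,b\,g^W(\chi_2)]
  =\E_U\bigl[\E_U[f(x)\mid\chi_1,b,\chi_2]\,b\,g^W(\chi_2)\bigr].
\]
This in turn is within $a_n\coloneqq(\En^U_{R_{n+1}}(f)-\En^U_{R_n}(f))^{1/2}$ of
$\E_U\Phi$. Define $b_n$ in the same way from $g$ and $W$. The same argument
shows that $\ip f{S_{R_n}T_Wg}=\ip g{T_WS_{R_n}^*f}$ is within $b_n+2\tau$ of
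$\E_W[g^W(\chi_1)\,b\,f^U(\chi_2)]$, which equals $\E_W\Phi$ by exchanging the
two copies. Moreover, $\abs{\E_U\Phi-\E_W\Phi}\le2\tau$. Averaging $S_{R_n}$ over
$0\le n<r$ as in Lemma~\ref{le:inverse} gives
$\delta_2(U,W)\le2/\sqrt r+6\tau\le3/\sqrt r$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:simple} and~\ref{th:collapse}}

For a multigraph $F$, let $F'$ be obtained by replacing every edge with a path of
length three. Then $F'$ is simple, it has $3\ed(F)$ edges, and
$t(F,\cube W)=t(F',W)$. If $F$ has treewidth at most $k-1$ and $k\ge3$, then so
does $F'$, because each new path can be covered by two new bags of size three.

\begin{proof}[Proof of Theorem~\ref{th:simple}]
By Lemma~\ref{le:metric}, $\delta_k$ is a pseudometric. The cut distance is the
infimum of $\norm{\tilde U-\tilde W}_\square$ over all couplings $\pi$ of $\mu$
with itself, where $\tilde U$ and $\tilde W$ are the pullbacks of $U$ and $W$ to
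$(X\times X,\pi)$ along the two projections \cite{Janson}. For
$Z\coloneqq\tilde U-\tilde W$, we have $\nrm{T_Z}\le4\norm Z_\square$. Thus
\eqref{eq:tree} gives $\delta_2\le4\delta_\square$.

For $k\ge3$, take the Markov operator of the product coupling $\pi^{\otimes k}$,
which commutes with every $N_j$. By \eqref{eq:adj}, its defect for the cubes is
at most $\norm{\cube{\tilde U}-\cube{\tilde W}}_1$. This difference is the sum of
the integral kernels of $T_ZT_{\tilde U}^2$, $T_{\tilde W}T_ZT_{\tilde U}$, and
$T_{\tilde W}^2T_Z$. Fixing a variable that is not an argument of $Z$ shows that
each of them has $L^1$-norm at most $\nrm{T_Z}$. Hence
$\delta_k\le12\delta_\square$.

By Lemma~\ref{le:trees}, we may assume that $k\ge3$ for the remaining statements.

(1): We may assume that $F$ has no isolated vertices, so $\ve(F)\le2\ell$. Let
$S$ have defect $\eta\coloneqq\delta_k(U,W)\le1$ for the cubes. Let $a\ge1$ be an
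integer and $m_i\coloneqq a^{6\cdot7^{i-1}}$, so that
$\prod_{j<i}m_j=a^{7^{i-1}-1}$. In $t(F,U)$, successively replace $U$ by
$U^{[m_i]}$ on the $i$th edge, for $i=1,\dots,\ell$.

Suppose that the $i$th edge is $uv$, and fix all variables except $x_u$ and
$x_v$. Since $F$ is simple, the product over the other edges has the form
$f(x_u)g(x_v)$ with $\norm f_\infty\norm g_\infty\le\prod_{j<i}m_j$. By
Lemma~\ref{le:root}, the $i$th replacement changes the integral by at most
$m_i^{-1/6}\prod_{j<i}m_j=1/a$. The same holds for $W$.

Now apply Lemmas~\ref{le:count} and~\ref{le:transport} to the kernels
$U^{[m_i]}/m_i$ and $W^{[m_i]}/m_i$. Altogether,
\[
  \abs{t(F,U)-t(F,W)}
  \le\frac{2\ell}a+a^{7^\ell-1}\bigl(3\ell\,m_\ell^{1/2}\eta^{1/4}+4\ell\sqrt\eta\bigr)
  \le\frac\ell a\bigl(2+7a^{2\cdot7^\ell}\eta^{1/4}\bigr).
\]
If $\eta=0$, let $a\to\infty$. Otherwise, the choice
$a=\lfloor\eta^{-1/(8\cdot7^\ell)}\rfloor$ gives the bound
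$9\ell/a\le18\ell\,\eta^{1/8^{\ell+1}}$.

(2): Let $F$ be a sub-multigraph of one of $H_1,\dots,H_r$. By \eqref{eq:size},
the simple graph $F'$ has at most $s$ edges, so
$\abs{t(F,\cube U)-t(F,\cube W)}\le3^{-s}$. The proof of
Theorem~\ref{th:multi}\,(2) uses only these multigraphs and hence gives
$\rho_k(\cube U,\cube W)\le3/\sqrt r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:collapse}]
Condition (1) trivially implies (4), and it implies (5) by
Theorem~\ref{th:simple}\,(2).

(5) $\Longrightarrow$ (3): Let $S$ have defect $0$ for the cubes. By
Lemma~\ref{le:transport}, $d(U^{[m]},W^{[m]})=0$ for every $m$, and
Lemma~\ref{le:root} yields $d(U,W)=0$. By \eqref{eq:adj}, the same operator $S$
has defect $0$ for $U,W$.

(4) $\Longrightarrow$ (3): Choose $h\ge1$ with $3^h\ge g$. Applying the operation
$F\mapsto F'$ to a multigraph $h$ times produces a simple graph of girth at least
$g$. Hence, the $h$-fold iterated cubes of $U$ and $W$ satisfy (1), and their
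$\rho_k$-distance is $0$ by Theorem~\ref{th:multi}. Now apply the previous
implication $h$ times.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

\subsection{Comparison with the Tree Distance}

The following lemma reduces the distance bounds in Theorem~\ref{th:lower} to a
bound on the tree distance.

\begin{lemma}\label{le:compare}
We have $\delta_2\le2k\rho_k$ for $k\ge2$ and $\delta_2\le8k\,\delta_k^{1/40}$
for $k\ge3$.
\end{lemma}
\begin{proof}
Let $S$ be a Markov operator on $L^2(X^k)$ that commutes with the permutations of
the coordinates and satisfies $\nrm{N_jS-SN_j}\le\eta$ for every $j$. Define
$J_i\colon L^2(X)\to L^2(X^k)$ by $(J_if)(x)\coloneqq f(x_i)$. Then
$S_1\coloneqq J_1^*SJ_1=J_2^*SJ_2$ is a Markov operator on $L^2(X)$. The
projection $E_i\coloneqq J_iJ_i^*=\prod_{j\ne i}N_j$ satisfies
$\nrm{E_iS-SE_i}\le(k-1)\eta$ by \eqref{eq:telescope}.

Let $K,L$ be kernels bounded by $m$. Since $T_K=J_1^*A^K_{12}J_2$, we have
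\[
  T_KS_1=J_1^*A^K_{12}E_2SJ_2\qquad\text{and}\qquad S_1T_L=J_1^*SE_1A^L_{12}J_2.
\]
Moving the projections past $S$ and using $E_2J_2=J_2$ and $J_1^*E_1=J_1^*$, we
get
\[
  \nrm{T_KS_1-S_1T_L}\le\nrm{A^K_{12}S-SA^L_{12}}+2(k-1)m\eta.
\]
Choose $S$ as in Lemma~\ref{le:metric}. With $K=U$ and $L=W$, we obtain the first
claim. For the second, choose $S$ for the cubes, let $\eta=\delta_k(U,W)$, and
take $K=U^{[m]}$ and $L=W^{[m]}$. Lemmas~\ref{le:root} and~\ref{le:transport} and
Equation~\eqref{eq:adj} give
\[
  \delta_2(U,W)\le2m^{-1/6}+3m^{3/2}\eta^{1/4}+2km\eta.
\]
If $\eta=0$, let $m\to\infty$. Otherwise, $m=\lceil\eta^{-3/20}\rceil$ gives the
bound $(11+4k)\eta^{1/40}\le8k\eta^{1/40}$.
\end{proof}

\subsection{The Graphons}

Fix $n\ge2$, let $D\coloneqq3k$, and choose a prime $q$ with $2Dn<q\le4Dn$. A
\emph{node} is a triple $v=(i,\alpha,\beta)$ with $0\le i\le n$,
$\alpha\in\FF_q\setminus\{0\}$, and $\beta\in\FF_q$, and $i$ is its \emph{level}.
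Let $v_0\coloneqq v$. If $i\ge1$, the \emph{children} of $v$ are the nodes
\[
  v_z\coloneqq(i-1,z,\alpha z+\beta)\qquad\text{for }z\in\FF_q\setminus\{0\}.
\]
Let $\Gamma$ be the graph that joins every node to its children. Every node below
level $n$ is a child of exactly $q-1$ nodes. Since two lines meet in at most one
point, we also have the following property.
\begin{quote}
$(*)$\quad For nodes $v\ne w$, the sets $\{v_z\}_z$ and $\{w_z\}_z$, where $z=0$
is included, have at most one node in common.
\end{quote}

Let $\mathcal P$ be the set of polynomials over $\FF_q$ of degree less than $D$.
The graph $G$ has a vertex $(v,p)$ for every node $v$ and every $p\in\mathcal P$.
For $z\ne0$, it joins $(v,p)$ to $(v_z,p')$ if $p(z)=p'(0)$. In other words, the
secret $p(0)$ of a node is shared among its children. The \emph{class} of $(v,p)$
is $(v,p(0))$. There are $M\coloneqq(n+1)(q-1)q^2$ classes, all of the same size.
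We view $G$ as a graphon on $[0,1]$ by assigning intervals of equal length to its
vertices.

For $a\in\{0,1\}$, the \emph{$a$-color} of $(v,p)$ is $(v,p(0))$ on level $0$, it
is $v$ on levels $1,\dots,n-1$, and it is $(v,p(0)+a)$ on level $n$. Fix an
injection of the set of colors into $\{1/M,2/M,\dots,1\}$, and let $c_a(x)$ be
the number assigned to the $a$-color of $x$. Note that $\int c_0=\int c_1$. We
define the graphons
\[
  U(x,x')\coloneqq\frac{c_0(x)+c_0(x')}3+\frac{G(x,x')}{6M},\qquad
  W(x,x')\coloneqq\frac{c_1(x)+c_1(x')}3+\frac{G(x,x')}{6M}.
\]

\subsection{Densities of Small Graphs}

Let $\varphi\colon F\to\Gamma$ be a homomorphism. The level of $u\in V(F)$ is
that of $\varphi(u)$. A \emph{shift} for $\varphi$ is a family of polynomials
$\Delta_u\in\mathcal P$ for $u\in V(F)$ such that
\begin{itemize}
\item $\Delta_u(z)=\Delta_{u'}(0)$ whenever $uu'\in E(F)$ and
      $\varphi(u')=\varphi(u)_z$, and
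\item $\Delta_u(0)=0$ for $u$ on level $0$ and $\Delta_u(0)=1$ for $u$ on
      level $n$.
\end{itemize}

\begin{lemma}\label{le:shift}
If $F$ has treewidth at most $k-1$ and fewer than $2^{n-1}$ vertices, then every
homomorphism $\varphi\colon F\to\Gamma$ has a shift.
\end{lemma}
\begin{proof}
Fix a rooted tree decomposition with bags of size at most $k$. If two vertices in
a common bag have the same image, we identify them. This preserves the
assumptions, and a shift for the smaller graph gives one for $F$. So we may
assume that $\varphi$ is injective on every bag. Let $B_u$ be the bag closest to
the root that contains $u$, and order the vertices by the depth of $B_u$,
breaking ties arbitrarily. A vertex that precedes $u$ either lies in $B_u$ or
does not occur in the subtree rooted at $B_u$. Hence, a connected subgraph that
contains $u$ and an earlier vertex also contains a vertex of $B_u\setminus\{u\}$.

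A \emph{port} is a pair $(u,z)$ for which $\varphi(u)_z$ is defined, and this
node is its \emph{name}. We link $(u,z)$ to $(u',0)$ if $uu'\in E(F)$ and
$\varphi(u')=\varphi(u)_z$. A \emph{wire} is a connected component of the graph
of links. All ports in a wire have the same name, so a vertex has at most one
port in each wire. The vertices with a port in a given wire induce a connected
subgraph of $F$, and we say that the first of them \emph{owns} the wire. If $u$
has a port in a wire that it does not own, then so does some
$u'\in B_u\setminus\{u\}$. By $(*)$, the vertex $u'$ determines this port of $u$.
Thus, \emph{every vertex has ports in at most $k-1$ wires that it does not own.}

Assign the constant $0$ to the wires with names on level $0$, the constant $1$ to
those with names on level $n$, and an unknown in $\FF_q$ to every other wire.
Consider the linear system which requires, for every $u$ on a positive level,
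that the values at the ports of $u$ form a vector in
$\mathcal C\coloneqq\{(p(z))_{z\in\FF_q}\mid p\in\mathcal P\}$. A solution yields
a shift, where we let $\Delta_u=0$ on level $0$.

Suppose that there is no solution. Then some linear combination of the equations
is contradictory. That is, there are vectors $y_u\in\mathcal C^\perp$, for the
vertices $u$ on positive levels, with the following two properties. The entries
$y_u(z)$ sum to zero over the ports $(u,z)$ of every wire that carries an
unknown, and $y_u\ne0$ for some $u$ on level $n$. Call $u$ \emph{active} if
$y_u\ne0$. In this case, $y_u$ has more than $D$ non-zero entries, because the
polynomials in $\mathcal P$ take arbitrary values at any $D$ points.

Let $u$ be active and on a level $i\ge2$. It has at least $D$ ports $(u,z)$ with
$z\ne0$ and $y_u(z)\ne0$, and it owns the wires of at least $D-(k-1)=2k+1$ of
them. Each of these wires carries an unknown. Hence, it contains a port of
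another active vertex, which is on level at least $i-1$ and does not own the
wire. Let $V_j$ be the set of active vertices on levels at least $n-j$. Double
counting gives $(k-1)\abs{V_{j+1}}\ge(2k+1)\abs{V_j}$ for $0\le j\le n-2$. Since
$V_0\ne\emptyset$, we get $\abs{V_{n-1}}\ge2^{n-1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

\begin{proof}
Let $F$ be a multigraph of treewidth at most $k-1$ with fewer than $2^{n-1}$
vertices. Expand $t(F,U)$ and $t(F,W)$ according to the set $E'$ of edges that
use the summand $G/(6M)$. Each term is an average over the maps
$u\mapsto(\varphi(u),p_u)$, and only homomorphisms
$\varphi\colon(V(F),E')\to\Gamma$ contribute. Fix such a $\varphi$ and a shift
from Lemma~\ref{le:shift}. The bijection $(p_u)_u\mapsto(p_u-\Delta_u)_u$
preserves the value of $G$ on every edge in $E'$, and the $1$-colors of the image
are the $0$-colors of the original. Hence $t(F,U)=t(F,W)$.

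It remains to bound the distances. Let $S$ attain $\eta\coloneqq\delta_2(U,W)$,
let $(x,y)$ be its coupling, and let $\kappa\coloneqq\Pr[c_0(x)\ne c_1(y)]$. If
$c_0(x)\ne c_1(y)$, then $(T_U\one)(x)$ and $(T_W\one)(y)$ differ by at least
$1/(3M)-1/(6M)=1/(6M)$. By \eqref{eq:treestep}, we have
$d(T_U\one,T_W\one)^2\le2\eta$, so $\kappa\le72M^2\eta$. Applying \eqref{eq:tree}
to the first summands of $U$ and $W$, we obtain
\[
  \eta'\coloneqq\nrm{T_GS-ST_G}\le6M(\eta+\kappa)\le438M^3\eta.
\]

Let $\varepsilon_i$ be the probability that $x$ and $y$ lie in different classes,
conditioned on $x$ being on level $i$. With $\kappa'\coloneqq(n+1)\kappa$, the
definition of the colors gives
\[
  \varepsilon_0\le\kappa'\qquad\text{and}\qquad\varepsilon_n\ge1-\kappa'.
\]
We show that $\varepsilon_i$ can only grow slowly. Fix $1\le i\le n$. For a class
$C$ on level $i-1$, let $g_C$ be its indicator function, and let $h_C$ be the
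indicator function of the points on level $i$ that are adjacent to $C$. Such a
point is adjacent to all of $C$, and $\int h_C=(q-1)/M$. Thus
$T_Gh_C\ge\frac{q-1}Mg_C$, and summing over the classes on level $i-1$ gives
\begin{equation}\label{eq:first}
  \sum_C\ip{h_C}{T_GSg_C}\ge\frac{q-1}M\sum_C\ip{g_C}{Sg_C}
  =\frac{q-1}{M(n+1)}\,(1-\varepsilon_{i-1}).
\end{equation}

On the other hand, $\sum_C\ip{h_C}{ST_Gg_C}$ is the expectation of
$\sum_Ch_C(x)(T_Gg_C)(y)$. This sum vanishes unless $x$ is on level $i$, and it
never exceeds $(q-1)/M$. If $x$ and $y$ belong to the same node but to different
classes, then their polynomials agree in at most $D-1$ points, and the sum is at
most $(D-1)/M$. Given that $x$ is on level $i$, this event has probability at
least $\varepsilon_i-\kappa'$. With $\theta\coloneqq(D-1)/(q-1)\le1/(2n)$, we get
\begin{equation}\label{eq:second}
  \sum_C\ip{h_C}{ST_Gg_C}
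  \le\frac{q-1}{M(n+1)}\bigl(1-(1-\theta)(\varepsilon_i-\kappa')\bigr).
\end{equation}

There are $M/(n+1)$ classes on a level, so the left-hand sides of
\eqref{eq:first} and \eqref{eq:second} differ by at most $M\eta'/(n+1)$. It
follows that
\[
  (1-\theta)\varepsilon_i\le\varepsilon_{i-1}+\zeta,\qquad\text{where}\quad
  \zeta\coloneqq\kappa'+M^2\eta'\le510M^5\eta.
\]
Since $(1-\theta)^n\ge1/2$, iterating yields
$1-\zeta\le\varepsilon_n\le2(n+1)\zeta$. Therefore,
\[
  \delta_2(U,W)=\eta\ge\frac1{510(2n+3)M^5}.
\]
As $M\le(n+1)(12kn)^3$, this is at least $n^{-21}$ times a positive constant
depending only on $k$. Lemma~\ref{le:compare} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Arveson} W.~Arveson. Notes on extensions of $C^*$-algebras.
\emph{Duke Math. J.} 44 (1977).
\bibitem{Tree} J.~B\"oker. Graph similarity and homomorphism densities.
\emph{ICALP 2021}. arXiv:2104.14213.
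\bibitem{WL} J.~B\"oker. Weisfeiler-Leman indistinguishability of graphons.
\emph{Electron. J. Combin.} 30(4) (2023), P4.35. arXiv:2112.09001.
\bibitem{Fine} J.~B\"oker, R.~Levie, N.~Huang, S.~Villar, and C.~Morris.
Fine-grained expressivity of graph neural networks. \emph{NeurIPS 2023}.
arXiv:2306.03698.
\bibitem{BCL} C.~Borgs, J.~Chayes, and L.~Lov\'asz. Moments of two-variable
functions and the uniqueness of graph limits. \emph{Geom. Funct. Anal.} 19 (2010).
\bibitem{BCLSV} C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~T.~S\'os, and
K.~Vesztergombi. Convergent sequences of dense graphs I. \emph{Adv. Math.} 219
(2008).
\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on
the number of variables for graph identification. \emph{Combinatorica} 12 (1992).
\bibitem{DGR} H.~Dell, M.~Grohe, and G.~Rattan. Lov\'asz meets Weisfeiler and
Leman. \emph{ICALP 2018}. arXiv:1802.08876.
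\bibitem{Dvorak} Z.~Dvo\v r\'ak. On recognizing graphs by numbers of
homomorphisms. \emph{J. Graph Theory} 64 (2010).
\bibitem{EFHN} T.~Eisner, B.~Farkas, M.~Haase, and R.~Nagel. \emph{Operator
Theoretic Aspects of Ergodic Theory}. Springer, 2015.
\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and
applications. \emph{Combinatorica} 19 (1999).
\bibitem{GR} J.~Greb\'ik and I.~Rocha. Fractional isomorphism of graphons.
\emph{Combinatorica} 42 (2022).
\bibitem{HJ} D.~Herbst and S.~Jegelka. Higher-order graphon neural networks:
approximation and cut distance. \emph{ICLR 2025}. arXiv:2503.14338.
\bibitem{Janson} S.~Janson. \emph{Graphons, Cut Norm and Distance, Couplings and
Rearrangements}. NYJM Monographs 4, 2013.
\bibitem{LV} M.~Lichter and H.~Vinall-Smeeth. An almost-tight size lower bound
for bounded treewidth homomorphism-distinguishability. arXiv:2611.03579, 2026.
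\bibitem{Lovasz} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American
Mathematical Society, 2012.
\bibitem{LS} L.~Lov\'asz and B.~Szegedy. The automorphism group of a graphon.
\emph{J. Algebra} 421 (2015). arXiv:1406.4958.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global
cardinality constraints using SDP hierarchies. \emph{SODA 2012}.
\bibitem{Shamir} A.~Shamir. How to share a secret. \emph{Commun. ACM} 22 (1979).
\end{thebibliography}

\end{document}
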